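\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Many pairwise incomparable and uncomplemented families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,k)$ be the largest total size of $k$ non-empty, uncomplemented and pairwise incomparable families in $2^{[n]}$. Strengthening a conjecture of Hilton from 1976, B\"ottcher, Noohi, Skokan and Talbot proved that $M(n,k)\le 2^{n-1}-1$ for $k\ge3$, with equality when $k\le n$. We prove that
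\[
M(n,k)=2^{n-1}-\left\lceil\frac{5+\sqrt{9+8(k-n)}}{2}\right\rceil
\]
whenever $n<k\le n^2/72$, and that this formula is within $7$ of the truth for all $n<k\le\binom{n-1}{2}+1$. We also show that $M(n,k)\le 2^{n-1}-\lceil k/n\rceil$ for every $k\ge 3$. Finally, if every two of the families are joined by a complementary pair, then the total size is at most $2^{n-1}-k/5+2$, where the previous bound was $2^{n-1}-2$.
\end{abstract}

\section{Introduction}

Families $\cA_1,\dots,\cA_k\subseteq2^{[n]}$ are \emph{pairwise incomparable} if no member of one of them contains a member of another. If they are non-empty, then picking one set from each gives an antichain, so $k\le\binom{n}{\lfloor n/2\rfloor}$ by Sperner's theorem. The total size of such families was studied for $k=2$ by Seymour \cite{Seymour} and by Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS}, and for general $k$ by Behague, Kuperus, Morrison and Wright \cite{BKMW}.

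A family is \emph{uncomplemented} if it never contains both a set $A$ and its complement $\ol A$. Hilton \cite{Hilton} showed in 1976 that two uncomplemented and incomparable families have total size at most $2^{n-1}$, and he conjectured the same bound for any number of families. Two proofs of the conjecture appeared in 2026: a rank argument of Peng, Yan and Zhao \cite{PYZ}, and an induction of B\"ottcher, Noohi, Skokan and Talbot \cite{BNST}. Peng, Yan and Zhao asked for the value of
\[
M(n,k)=\max\sum_{i=1}^k|\cA_i|,
\]
where the maximum is over non-empty, uncomplemented and pairwise incomparable families $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$. The best result on this question so far is the following.

\begin{theorem}[B\"ottcher, Noohi, Skokan and Talbot \cite{BNST}]\label{old}
If $k\ge3$ then $M(n,k)\le2^{n-1}-1$, with equality when $k\le n$.
\end{theorem}

In this paper we study the range $k>n$. In Section \ref{secgeneral} we give a short proof of a bound that improves Theorem \ref{old} throughout this range.

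\begin{theorem}\label{general}
If $k\ge3$ then $M(n,k)\le2^{n-1}-\lceil k/n\rceil$.
\end{theorem}

Our main result, proved in Section \ref{secmain}, determines $M(n,k)$ for quadratically many families.

\begin{theorem}\label{main}
Let $n<k\le\binom{n-1}{2}+1$ and let $d=\big\lceil\frac12\big(5+\sqrt{9+8(k-n)}\,\big)\big\rceil$. If $n\ge6d+7$, and in particular if $k\le n^2/72$, then
\[
M(n,k)=2^{n-1}-d.
\]
For every $k$ in the stated range we have $2^{n-1}-d\le M(n,k)\le2^{n-1}-d+7$.
\end{theorem}

For example, if $n\ge37$ then the maximum falls from $2^{n-1}-1$ at $k=n$ directly to $2^{n-1}-5$ at $k=n+1$. The lower bound comes from the next construction, which extends those in \cite{BNST,PYZ}.

\begin{proposition}\label{construction}
Let $k\ge3$, and let $\cD\subseteq2^{[n-1]}$ be a downset with at least $k-1$ minimal non-members. Then $M(n,k)\ge2^{n-1}-|\cD|$.
\end{proposition}

Taking $\cD$ to be all sets of size less than a fixed $r$ shows that, for $k=\binom{n-1}{r}+1$ and $n\to\infty$, the term $\lceil k/n\rceil$ in Theorem \ref{general} is correct up to a factor of $(1+o(1))r$. We do not determine $M(n,k)$ for all $k$; Section \ref{conclusion} describes what remains open.

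Following \cite{BNST}, call the families \emph{non-degenerate} if for all $i\ne j$ some member of $\cA_i$ has its complement in $\cA_j$. It is shown in \cite{BNST} that for $k\ge3$ this forces a total size of at most $2^{n-1}-2$. In Section \ref{secnondeg} we prove that the loss grows at least linearly in $k$, which improves that bound for all $k\ge21$.

\begin{theorem}\label{nondeg}
Let $k\ge3$, and let $\cA_1,\dots,\cA_k\subseteq2^{[n]}$ be uncomplemented, pairwise incomparable and non-degenerate. Then
\[
\sum_{i=1}^k|\cA_i|\le2^{n-1}-\frac k5+2.
\]
\end{theorem}

\section{Preliminaries}\label{prelim}

We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. Let $\Lambda$ be the lattice with least element $\bot$, greatest element $\top$, and pairwise incomparable elements $1,2,\dots$ in between, which we call \emph{colours}. A \emph{colouring} is an order-preserving map $f\colon2^{[n]}\to\Lambda$, and $S$ is \emph{coloured} if $f(S)$ is a colour. Thus a set lying above two differently coloured sets is mapped to $\top$, and a set lying below two such sets is mapped to $\bot$. The \emph{dual} of $f$ is the colouring obtained from $S\mapsto f(\ol S)$ by exchanging $\bot$ and $\top$.

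A \emph{subcube} is an interval $W=[A,B]=\{S:A\subseteq S\subseteq B\}$, and its \emph{free coordinates} are the elements of $B\setminus A$. We identify $W$ with $2^{B\setminus A}$, so everything we say about colourings also applies to the restriction of $f$ to $W$. The complement of $S$ in $W$ is $S^W=S\triangle(B\setminus A)$. A free coordinate $x$ splits $W$ into a \emph{lower half} and an \emph{upper half}, the latter consisting of the sets that contain $x$. The lower and upper halves of $2^{[n]}$ are denoted by $Q_0^x$ and $Q_1^x$.

For $p,q\in\Lambda$, let $w(p,q)=1$ if $\{p,q\}=\{\bot,\top\}$, let $w(p,q)=-1$ if $p$ and $q$ are distinct colours, and let $w(p,q)=0$ otherwise. Define the integer
\[
\Delta(W)=\frac12\sum_{S\in W}w\big(f(S),f(S^W)\big),
\]
and let $k(W)$ be the number of colours that appear in $W$. We say that $W$ is \emph{null} if $\Delta(W)=0$. For $W=2^{[n]}$ we simply write $\Delta$ and $k$. Both are unchanged on passing to the dual.

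The three lemmas of this section are, in substance, contained in \cite{BNST}, where they are phrased in terms of comparability graphs. The calculation in Lemma \ref{split} is also an antipodal form of the one behind Gladkov's strong Harris--Kleitman inequality \cite{Gladkov}. We include proofs in the form that we need.

\begin{lemma}\label{reduction}
Let $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ be non-empty, uncomplemented and pairwise incomparable. There is a colouring with exactly $k$ colours in which every member of $\cA_i$ has colour $i$, and it satisfies $\sum_i|\cA_i|\le2^{n-1}-\Delta$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ and $\cD$ be the upset and the downset generated by $\bigcup_i\cA_i$. If $S\in\mathcal U\cap\cD$, then all members of $\bigcup_i\cA_i$ comparable with $S$ lie in one family $\cA_i$, and we put $f(S)=i$. Put $f=\bot$ on $\cD\setminus\mathcal U$ and $f=\top$ outside $\cD$. The first of these regions is a downset, the second is an upset, and comparable coloured sets have the same colour. So $f$ is a colouring. Since the families are uncomplemented, each pair $\{S,\ol S\}$ contains at most $1-w(f(S),f(\ol S))$ members of $\bigcup_i\cA_i$. Summing over the $2^{n-1}$ pairs gives the bound.
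\end{proof}

An \emph{$x$-edge} is a pair $(S,S+x)$ with $x\notin S$, and its \emph{type} is $f(S)\to f(S+x)$. Two $x$-edges are \emph{opposite} in $W$ if complementation in $W$ takes one to the other. Two $x$-edges, possibly equal, \emph{clash} if both have type $\bot\to\top$, or if their types are
\[
\bot\to i\text{ and }\bot\to j,\qquad\text{or}\qquad i\to\top\text{ and }j\to\top,\qquad\text{or}\qquad\bot\to i\text{ and }i\to\top,
\]
where $i$ and $j$ are distinct colours.

\begin{lemma}\label{split}
Let $W_0,W_1$ be the halves of a subcube $W$ along $x$. Then
\[
\gamma:=\Delta(W)-\Delta(W_0)-\Delta(W_1)\ge0,
\]
and $\gamma\ge1$ if two opposite $x$-edges of $W$ clash.
\end{lemma}

\begin{proof}
For edges $e,e'$ of types $p\to p'$ and $q\to q'$, put
\[
\beta(e,e')=w(p,q')+w(p',q)-w(p,q)-w(p',q').
\]
By the definition of $\Delta$ we have $\gamma=\frac12\sum\beta(e,e')$, summed over the $x$-edges $e$ of $W$, where $e'$ is opposite to $e$. If $p=p'$ or $q=q'$ then $\beta=0$. If each edge has a type of the form $\bot\to i$ or $i\to\top$, then substituting shows that $\beta=1$ when the edges clash and $\beta=0$ otherwise. The value of $\beta$ for the type $\bot\to\top$ is the sum of its values for $\bot\to1$ and $1\to\top$, and it is $2$ when both types are $\bot\to\top$. So $\beta\ge0$ always, and $\beta>0$ for clashing edges. As $\gamma$ is an integer, the result follows.
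\end{proof}

We will use the following consequences without comment. Since single sets are null, $\Delta(W)\ge0$ for every $W$. If we fix some free coordinates of $W$ in all possible ways, then the values of $\Delta$ on the resulting subcubes sum to at most $\Delta(W)$. In particular, subcubes of a null cube are null. Finally, \emph{no two edges of a null cube clash}, because any two $x$-edges are opposite in the smallest subcube containing them.

\begin{lemma}\label{null}
Suppose that $\Delta=0$ and that the colour $c$ appears. Then at most one other colour $m$ appears, and the increasing Boolean functions
\[
g(S)=\mathbf 1[f(S)\ge c]\qquad\text{and}\qquad h(S)=\mathbf 1[f(S)\not\le c]
\]
depend on disjoint sets of coordinates. Let $Y$ be the set of coordinates on which $g$ depends. Then every $R\subseteq Y$ with $g(R)=1$ has colour $c$, and this includes $R=Y$. If $m$ appears, then $\ol Y$ has colour $m$.
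\end{lemma}

\begin{proof}
Suppose that the colours that appear are $1,\dots,r$ with $r\ge3$. We use a cyclic choice of coordinates, as in \cite{BNST}. Label a coordinate $x$ with $(i,j)$ if there are $x$-edges of types $\bot\to i$ and $j\to\top$. As no edges clash, each coordinate has at most one label. If $A$ is a minimal set of colour $i$ and $B$ is a maximal set of colour $j\ne i$, then $A\setminus B$ is non-empty and its elements are labelled $(i,j)$.

Let $S$ be the set of coordinates with a label of the form $(i,i+1)$, working modulo $r$. Every set of colour $i$ contains a coordinate labelled $(i,i-1)$, which is not in $S$, and misses a coordinate labelled $(i-1,i)$, which is in $S$. So no coloured set is comparable with $S$. A maximal chain through $S$ starts at $\bot$ and ends at $\top$, so it contains an edge of type $\bot\to\top$. This edge clashes with itself, a contradiction.

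Hence there are at most two colours, and $(g,h)$ equals $(0,0),(1,0),(0,1),(1,1)$ where $f$ equals $\bot,c,m,\top$, respectively. The function $g$ changes only along edges of types $\bot\to c$ and $m\to\top$, while $h$ changes only along edges of types $\bot\to m$ and $c\to\top$. Each of the first two types clashes with each of the last two, so no coordinate affects both functions. It follows that $h(R)=h(\emptyset)=0$ for $R\subseteq Y$, and that $g(Y)=g([n])=1$. If $m$ appears, then also $g(\ol Y)=g(\emptyset)=0$ and $h(\ol Y)=h([n])=1$.
\end{proof}

In particular, a subcube in which three colours appear is not null.

\section{Proof of Theorem \ref{general}}\label{secgeneral}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{reduction}, it is enough to show that every colouring of $2^{[n]}$ satisfies $k\le\max\{2,n\Delta\}$. We use induction on $n$. We may assume that $k\ge3$, so that $\Delta\ge1$ and $n\ge3$. If $n=3$ then $k\le3$ by Sperner's theorem, so let $n\ge4$.

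Split along any coordinate $x$, and write $\Delta=\Delta_0+\Delta_1+\gamma$ with $\Delta_i=\Delta(Q_i^x)$. If $\Delta_0,\Delta_1\ge1$, then $k\le(n-1)\Delta$ by induction. So by duality we may assume that $\Delta_1=0$. Then $Q_1^x$ has at most two colours.

Suppose that it has two colours $i$ and $j$, neither of which appears in $Q_0^x$. The least and greatest sets of $Q_1^x$ are mapped to $\bot$ and $\top$. Since $\Delta_1=0$, some complementary pair of $Q_1^x$ must have colours $i$ and $j$. The $x$-edges through this pair are opposite and have types $\bot\to i$ and $\bot\to j$, so $\gamma\ge1$.

In all cases, therefore, $k\le k(Q_0^x)+1+\gamma$. If $\Delta_0\ge1$, this gives $k\le(n-1)\Delta_0+1+\gamma\le n\Delta$. If $\Delta_0=0$, it gives $k\le3+\Delta\le n\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

For integers $D\ge1$ let
\[
\psi(D)=\max\left\{0,\tfrac12(D-1)(D-4)\right\}\qquad\text{and}\qquad\phi(D)=\sum_{j=1}^D\max\{9,j+3\}.
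\]
The number $d$ in Theorem \ref{main} is the least positive integer with $k\le n+\psi(d)$. We note that
\begin{equation}\label{phipsi}
\psi(D)\ge\binom D2-2D+2\qquad\text{and}\qquad\binom D2+4D+5\le\phi(D)\le\binom D2+4D+15.
\end{equation}
We will divide colourings into two classes. Those containing a certain configuration, which we call an anchor, resemble the construction of Proposition \ref{construction} and satisfy the sharp bound $k\le n+\psi(\Delta)$. All the others satisfy $k\le\phi(\Delta)$, a bound that does not involve $n$.

An \emph{anchor} for $f$ consists of an increasing Boolean function $g\not\equiv0$ on $2^{[n]}$, a set $P$ of three coordinates, and distinct colours $c_y$ for $y\in P$, with the following properties. Here $Y$ is the set of coordinates on which $g$ depends.
\begin{enumerate}
\item[(A1)] We have $P\cap Y=\emptyset$, and $f(R+y)=c_y$ for all $y\in P$ and all $R\subseteq Y$ with $g(R)=1$.
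\item[(A2)] If $g\not\equiv1$, then there is a fourth colour $m$, the \emph{main colour}, such that every two-element subset of $P$ has colour $m$, and every coloured set $S$ with $g(S)=0$ has colour $m$.
\end{enumerate}
We call $f$ \emph{anchored} if $f$ or its dual has an anchor. An anchored colouring has at least three colours, so $\Delta\ge1$.

If $Q_1^y$ is null and contains a colour $c_y$, we write $g_y,h_y,Y_y$ for the objects given by Lemma \ref{null} for this half and this colour. We view $g_y$ and $h_y$ as functions on $2^{[n]}$ that ignore $y$.

\begin{lemma}\label{three}
Let $P$ be a set of three coordinates. Suppose that for each $y\in P$ the half $Q_1^y$ is null and contains a colour $c_y$ that does not appear in $Q_1^{y'}$ for $y'\in P-y$. Then the three functions $g_y$ are equal, and together with $P$ and the colours $c_y$ they form an anchor.
\end{lemma}

\begin{proof}
Let $y,y'\in P$ be distinct. The set $Y_y+y$ has colour $c_y$, so $y'\notin Y_y$. The set $Y_y+y+y'$ does not have colour $c_y$, so $h_y$ takes the value $1$ on it. Since $h_y$ ignores $Y_y$, it follows that $h_y=1$ on all of $Q_1^y\cap Q_1^{y'}$. On this subcube, then, $f$ equals $\top$ where $g_y=1$, and equals the second colour of $Q_1^y$ where $g_y=0$.

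The same holds with $y$ and $y'$ exchanged. So the three functions $g_y$ are equal to a single function $g$, which ignores $P$. If $g\not\equiv1$, then the three halves also have the same second colour $m$, and $f(S+y+y')=m$ whenever $g(S)=0$. This gives (A2), and (A1) follows from Lemma \ref{null}.
\end{proof}

An \emph{upward sunflower} consists of a \emph{kernel} $K$ and a set $X$ of \emph{petals}, disjoint from $K$, such that $K+y$ is coloured for every $y\in X$. We call $c_y=f(K+y)$ the colour of the petal $y$. A \emph{downward sunflower} is defined in the same way, with $X\subseteq K$ and $K-y$ in place of $K+y$. A sunflower is \emph{rainbow} if its petals have distinct colours.

\begin{lemma}\label{count}
If $f$ is anchored, then
\begin{enumerate}
\item[(a)] $k\le n+\psi(\Delta)$, and
\item[(b)] there is a rainbow sunflower with at least $k-1-\binom\Delta2$ petals.
\end{enumerate}
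\end{lemma}

\begin{proof}
By duality we may assume that $f$ has an anchor. Let $Z=[n]\setminus(Y\cup P)$ and $\cR=\{R\subseteq Y:g(R)=1\}$. For $S\subseteq Z$ let
\[
L_S=[S,S\cup Y\cup P]\qquad\text{and}\qquad\mu(S)=\bigwedge_{R\in\cR}f(R\cup S).
\]
The map $\mu$ is order-preserving, so $\cK=\{S\subseteq Z:\mu(S)=\bot\}$ is a downset. By (A1) we have $f(R)=\bot$ for every $R\in\cR$, so $\emptyset\in\cK$. Write $|\cR|=t+1$, $|\cK|=s+1$ and $u=s+t$. Let $q$ be the number of $z\in Z$ such that $\{z\}\notin\cK$ and $L_{\{z\}}$ is not null.

We first bound $\Delta$ from below. For $R\in\cR$ and $S\subseteq Z$, consider the three-dimensional subcube $[R\cup S,R\cup S\cup P]$. By (A1), its sets with at least two elements of $P$ are mapped to $\top$, so it has no complementary pair of weight $-1$. Hence
\begin{equation}\label{smallcube}
f(R\cup S)=\bot\quad\Longrightarrow\quad\Delta\big([R\cup S,R\cup S\cup P]\big)\ge1.
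\end{equation}
Splitting $L_\emptyset$ along $Y$ now gives $\Delta(L_\emptyset)\ge t+1$.

Next, $L_S$ is not null for any $S\in\cK$. This follows from \eqref{smallcube} if some value $f(R\cup S)$ is $\bot$. Otherwise two of these values are distinct colours $i$ and $j$. Choosing $y\in P$ with $c_y\notin\{i,j\}$, we find clashing $y$-edges of types $i\to\top$ and $j\to\top$ in $L_S$. As the subcubes $L_S$ are obtained by fixing the coordinates in $Z$, we conclude that
\begin{equation}\label{budget}
u+q\le\Delta-1.
\end{equation}

We now count colours. Call a colour \emph{ordinary} if it is neither the main colour nor one of the three colours $c_y$. A set of ordinary colour has $g=1$ by (A2), and so it avoids $P$ by (A1). It therefore has the form $R\cup S$ with $R\in\cR$ and $\emptyset\ne S\subseteq Z$. Choose one such set for each ordinary colour.

If $S\in\cK$, then either some value $f(R\cup S)$ is $\bot$, or two of these values are distinct colours and $f(Y\cup S)=\top$. In both cases at most $t$ of the $t+1$ values are colours. So at most $st$ of the chosen sets have $S\in\cK$.

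If the chosen set $R\cup S$ of colour $i$ has $S\notin\cK$, take a minimal non-member $S'\subseteq S$ of $\cK$. Then $\bot\ne\mu(S')\le i$, so $\mu(S')=i$. Distinct colours thus give distinct minimal non-members of $\cK$.

Suppose that $\cK$ contains $v$ singletons. Then it has $|Z|-v$ minimal non-members of size one. Each larger minimal non-member is the union of two incomparable non-empty members of $\cK$. At least $s-v$ of the pairs of non-empty members are comparable, so there are at most $\binom s2-(s-v)$ larger minimal non-members.

(a) A main colour is present only if $Y\ne\emptyset$. Adding up, we get
\begin{align*}
k&\le\mathbf 1[Y\ne\emptyset]+3+st+|Z|+\binom s2-s\\
&=n+\binom u2-u+\left(t-\binom t2\right)-\big(|Y|-\mathbf 1[Y\ne\emptyset]\big).
\end{align*}
If $t=0$, the first bracket is zero and the second is non-negative. If $t\ge1$, then $g$ depends on at least two coordinates, so the first bracket is at most $1$ and the second is at least $1$. Hence $k\le n+\binom u2-u$, which is at most $n+\psi(\Delta)$ by \eqref{budget}.

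(b) Suppose that $\mu(\{z\})=i$ is an ordinary colour and that $L_{\{z\}}$ is null. We claim that $f(Y+z)=i$. The colour $i$ appears at some set $R_0+z$ with $R_0\in\cR$. Let $g',h',Y'$ be given by Lemma \ref{null} for $L_{\{z\}}$ and $i$. For $y\in P$, the $y$-edge starting at $R_0+z$ has type $i\to\top$. So $h'$ depends on every coordinate in $P$, and $Y'\subseteq Y$.

Now let $R\subseteq Y$. If $g(R)=1$, then $g'(R)=1$ because $\mu(\{z\})=i$. Conversely, if $g'(R)=1$ then $(R\cap Y')+z$ has colour $i$, and so $g(R)\ge g(R\cap Y')=1$ by (A2). Thus $g'=g$ and $Y'=Y$, and the claim follows from Lemma \ref{null}.

These coordinates $z$, together with $P$, are the petals of a rainbow sunflower with kernel $Y$. By the count above and \eqref{budget}, the number of colours that it misses is at most
\[
1+st+\binom s2+q\le1+\binom u2+q\le1+\binom\Delta2.\qedhere
\]
\end{proof}

The next lemma is the key step: a sunflower that is large compared with $\Delta$ forces an anchor on the whole cube. For use in Section \ref{secnondeg} we allow petals to share colours. The \emph{surplus} of a sunflower is the least number of petals that must be deleted so that the remaining petals have at most three colours.

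\begin{lemma}\label{sunflower}
Suppose that $\Delta\ge1$ and that $(K,X)$ is an upward sunflower with surplus at least $\Delta$. Then $f$ has an anchor with $P\subseteq X$ and $Y\cap X=\emptyset$, in which $c_y=f(K+y)$ for $y\in P$.
\end{lemma}

\begin{proof}
We use induction on $n$. The petals have at least four colours, and we write $c_y=f(K+y)$ for all $y\in X$. If $c_z\ne c_y$, then the $z$-edge starting at $K+y$ has type $c_y\to\top$. By Lemma \ref{null}, this shows that
\begin{equation}\label{ignore}
\text{if $y,z\in X$, $c_y\ne c_z$ and $Q_1^y$ is null, then $z\notin Y_y$.}
\end{equation}

Suppose first that $Q_1^y$ is null for all $y\in X$. Let $X_1$ be a set of four petals with distinct colours. If no $c_z$ appears in $Q_1^y$ for distinct $y,z\in X_1$, let $P$ be any three of them. Otherwise some such $c_z$ is the second colour of $Q_1^y$. Then the set $\ol{Y_y}$ has colour $c_z$ by Lemma \ref{null}, and it contains $X_1$ by \eqref{ignore}. So for every $v\in X_1-z$ the two colours of $Q_1^v$ are $c_v$ and $c_z$, and we let $P=X_1-z$. In both cases Lemma \ref{three} gives an anchor with $g=g_y$ for every $y\in P$. By \eqref{ignore} it has $Y\cap X=\emptyset$.

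Now suppose that $Q_1^z$ is not null for some $z\in X$. The half $Q_0^z$ contains the sunflower $(K,X-z)$, which has at least three colours and has surplus at least $\Delta-1$. Also $1\le\Delta(Q_0^z)\le\Delta-1$. By induction, $Q_0^z$ has an anchor $(g,P)$ with $P\subseteq X-z$ and $Y\cap X=\emptyset$. We view $g$ as a function on $2^{[n]}$ and show that this is an anchor for the whole cube.

Only the last part of (A2) needs checking. So suppose that $g\not\equiv1$, and that $B$ is a coloured set with $g(B)=0$ and $f(B)\ne m$. Then $B$ contains at most one element of $P$, so there is some $y\in P\setminus B$ with $c_y\ne c_z$. Write $P=\{y,y_1,y_2\}$.

\emph{Case 1: $Q_1^y$ is null.} Let $R\subseteq Y_y$ satisfy $g_y(R)=1$. The set $R+y$ has colour $c_y\ne m$, and it lies in $Q_0^z$ by \eqref{ignore}. So $g(R)=1$ by (A2) for $Q_0^z$. It follows that $g_y\le g$, and hence $g_y(B+y)=0$. Therefore $f(B+y)$ is either $\bot$ or the second colour of $Q_1^y$, which is $f(\{y,y_1\})=m$. As $B$ is coloured, this gives $f(B)=m$, a contradiction.

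\emph{Case 2: $Q_1^y$ is not null.} As before, $Q_0^y$ has an anchor $(g',P')$ with $P'\subseteq X-y$ and $Y'\cap X=\emptyset$. Let $R\subseteq Y'$ satisfy $g'(R)=1$, and take distinct $v,v'\in P'-z$. The sets $R+v$ and $R+v'$ lie in $Q_0^z$ and have distinct colours, so one of them does not have colour $m$. Since $g$ ignores $X$, we get $g(R)=1$. It follows that $g'\le g$. Thus $g'$ vanishes on both $B$ and $\{y_1,y_2\}$. These are coloured sets in $Q_0^y$, so they have the same colour by (A2) for $Q_0^y$. Again $f(B)=m$, a contradiction.
\end{proof}

Applying Lemma \ref{sunflower} to $f$ and to its dual, we obtain the following. If $f$ is not anchored and $\Delta\ge1$, then
\begin{equation}\label{short}
\text{every sunflower has surplus at most $\Delta-1$, and so at most $\Delta+2$ colours.}
\end{equation}

Call a free coordinate of a subcube \emph{heavy} if neither of the two halves along it is null.

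\begin{lemma}\label{light}
If no coordinate is heavy and $k\ge10$, then $f$ is anchored.
\end{lemma}

\begin{proof}
Choose a null half for each coordinate. Exactly one set lies in none of the chosen halves, so at least $9$ colours appear in them. Take a minimal collection of the chosen halves in which all of these colours still appear. Each member has a colour that appears in no other member. Since each member has at most two colours, there are at least five members. Three of them are upper halves or three are lower halves, so Lemma \ref{three} applies to $f$ or to its dual.
\end{proof}

\begin{lemma}\label{unanchored}
If $f$ is not anchored and $\Delta\ge1$, then $k\le\phi(\Delta)$.
\end{lemma}

\begin{proof}
We use induction on $n$. If no coordinate is heavy, then $k\le9\le\phi(\Delta)$ by Lemma \ref{light}. Otherwise, split along a heavy coordinate into halves with parameters $k_0,\Delta_0$ and $k_1,\Delta_1$. Then $k\le k_0+k_1$, $\Delta_0,\Delta_1\ge1$ and $\Delta_0+\Delta_1\le\Delta$.

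If half $i$ is not anchored, then $k_i\le\phi(\Delta_i)$ by induction. If it is anchored, we apply Lemma \ref{count}(b) to it. A sunflower in a half is a sunflower in the whole cube, so \eqref{short} gives
\[
k_i\le\Delta+3+\binom{\Delta_i}2.
\]

If neither half is anchored, then $k\le\phi(\Delta_0)+\phi(\Delta_1)\le\phi(\Delta)$, because the increments of $\phi$ are non-decreasing. If just one is anchored, say half $1$, then
\[
\phi(\Delta)-\phi(\Delta_0)\ge\sum_{j=\Delta-\Delta_1+1}^{\Delta}(j+3)\ge\Delta+3+\binom{\Delta_1}2\ge k_1,
\]
and so $k\le\phi(\Delta)$. If both are anchored, then by \eqref{phipsi}
\[
k\le2\Delta+6+\binom{\Delta-1}2=\binom\Delta2+\Delta+7\le\phi(\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The range of $k$ forces $n\ge5$. Since $n<k\le\binom{n-1}2+1=n+\psi(n)$, we have $5\le d\le n$. The downset $\{\emptyset,\{1\},\dots,\{d-1\}\}\subseteq2^{[n-1]}$ has $d$ members, and it has
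\[
n-d+\binom{d-1}2=n-1+\psi(d)\ge k-1
\]
minimal non-members. So $M(n,k)\ge2^{n-1}-d$ by Proposition \ref{construction}.

For the upper bounds, take the colouring given by Lemma \ref{reduction}, which has $\Delta\ge1$. If it is anchored, then $k\le n+\psi(\Delta)$ by Lemma \ref{count}(a), and so $\Delta\ge d$. Suppose that it is not anchored. By Lemma \ref{unanchored} and \eqref{phipsi},
\[
k\le\binom\Delta2+4\Delta+15=\psi(\Delta+7)+6-\Delta\le n+\psi(\Delta+7),
\]
so $\Delta\ge d-7$. If moreover $n\ge6d+7$, then $\Delta\le d-1$ would give
\[
k\le\phi(d-1)\le\psi(d-1)+6(d-1)+13\le n+\psi(d-1),
\]
contrary to the minimality of $d$. So in this case $\Delta\ge d$.

Finally, if $n<k\le n^2/72$, then $n>72$ and $2(k-n)+\frac94\le(\frac n6-6)^2$. Hence $d<\frac72+\frac n6-6$, which implies $n\ge6d+7$.
\end{proof}

It remains to give the construction.

\begin{proof}[Proof of Proposition \ref{construction}]
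Let $N_1,\dots,N_{k-1}$ be distinct minimal non-members of $\cD$. Put $\cA_i=\{N_i+n\}$ for $i<k$, and
\[
\cA_k=2^{[n-1]}\setminus\big(\cD\cup\{N_1,\dots,N_{k-1}\}\big).
\]
The set $[n-1]$ properly contains $N_1$, so it lies in $\cA_k$. The sets $N_i$ form an antichain, no member of $\cA_k$ is contained in any $N_i$, and no member of $\cA_k$ contains $n$. So the families are non-empty, uncomplemented and pairwise incomparable, and their total size is $2^{n-1}-|\cD|$.
\end{proof}

\section{Proof of Theorem \ref{nondeg}}\label{secnondeg}

Throughout this section, $f$ is the colouring given by Lemma \ref{reduction} for non-degenerate families with $k\ge3$. Thus $\Delta\ge1$, and any two colours appear on some complementary pair.

The colouring $f$ is not anchored. Indeed, suppose that it has an anchor with $P=\{y_1,y_2,y_3\}$, and take a complementary pair with colours $c_{y_1}$ and $c_{y_2}$. One of the two sets contains $y_3$. It has $g=1$ by (A2), so by (A1) it contains a set of colour $c_{y_3}$, which is impossible. The same argument applies to the dual. So \eqref{short} holds.

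\begin{lemma}\label{terminal}
Let $W$ be a subcube with no heavy coordinate and with $k(W)\ge10$. Then there are a colour $m$ and a sunflower $(K,X)$ in $W$ with the following property: if $S\in W$ has a colour other than $m$, then $S\triangle K$ is a non-empty set of petals, all of colour $f(S)$. In particular, $k(W)\le\Delta+3$.
\end{lemma}

\begin{proof}
We work inside $W$. By Lemma \ref{light} and duality we may assume that $W$ has an anchor. Let $m$ be its main colour, or an arbitrary colour if $g\equiv1$.

If $z\in Y$, then the upper half along $z$ contains the three colours $c_y$, so the lower half is null. By (A1), every $R\subseteq Y$ with $g(R)=1$ therefore contains $z$. Hence $g(S)=1$ exactly when $S\supseteq Y$.

If $z\notin Y\cup P$, then the lower half along $z$ contains the three colours $c_y$, so the upper half is null. Hence $f(Y+z)\ne\bot$ by \eqref{smallcube}. The same is true for $z\in P$ by (A1).

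Now let $S$ have a colour other than $m$. Then $S\supseteq Y$ by (A2), and $S\ne Y$ because $f(Y)=\bot$. For each $z\in S\setminus Y$ we have $\bot\ne f(Y+z)\le f(S)$, so $f(Y+z)=f(S)$. We may therefore take $K=Y$ and let $X$ consist of all $z\notin Y$ for which $Y+z$ is coloured. The bound on $k(W)$ follows from \eqref{short}.
\end{proof}

For a subcube $W$, the family $\ol W=\{\ol S:S\in W\}$ is a subcube with the same free coordinates. Let $T(W)$ be the number of ordered pairs of colours of the form $(f(S),f(\ol S))$ with $S\in W$. Put $N=9\max\{9,\Delta+3\}$.

\begin{lemma}\label{types}
Every subcube $W$ satisfies $T(W)\le N\max\{1,\Delta(W)+\Delta(\ol W)\}$.
\end{lemma}

\begin{proof}
We use induction on the dimension of $W$. Suppose that some coordinate is heavy in $W$ or in $\ol W$, and let $W_0,W_1$ be the halves of $W$ along it. The two numbers $\Delta(W_i)+\Delta(\ol{W_i})$ are positive, and their sum is at most $\Delta(W)+\Delta(\ol W)$. Since $T(W)\le T(W_0)+T(W_1)$, we are done by induction.

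Suppose then that neither subcube has a heavy coordinate. We show that $T(W)\le N$. If one of them has at most $9$ colours, then $T(W)\le k(W)k(\ol W)\le N$ by Lemma \ref{terminal}. Otherwise, let $m,K$ and $m',K'$ be given by Lemma \ref{terminal} for $W$ and $\ol W$. Each subcube has at most $\Delta+3$ colours, so at most $2(\Delta+3)$ of the pairs $(i,j)=(f(S),f(\ol S))$ have $i=m$ or $j=m'$. We count the remaining pairs.

If $K'\ne\ol K$, fix a free coordinate $z$ on which $K$ and $K'$ agree. Then $z\in S\triangle K$ or $z\in\ol S\triangle K'$. So $i=f(K\triangle\{z\})$ or $j=f(K'\triangle\{z\})$, which allows at most $2(\Delta+3)$ pairs.

If $K'=\ol K$, then $S\triangle K=\ol S\triangle K'$. So $(i,j)=(f(K\triangle\{z\}),f(K'\triangle\{z\}))$ for some petal $z$ of the sunflower at $K$. By \eqref{short}, all but at most $\Delta-1$ of these petals have one of three fixed colours. This allows at most $3(\Delta+3)+\Delta-1$ pairs.

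In both cases $T(W)\le6(\Delta+3)\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Let $W$ be a half of $2^{[n]}$, so that $\ol W$ is the other half. Every complementary pair meets $W$, so $T(W)\ge\binom k2$. Lemma \ref{types} now gives
\[
k(k-1)\le18\Delta\max\{9,\Delta+3\}.
\]
If $k>5\Delta+10$, then $k(k-1)>25\Delta^2+95\Delta+90$, which exceeds both $162\Delta$ and $18\Delta(\Delta+3)$. Hence $\Delta\ge k/5-2$, and the theorem follows from Lemma \ref{reduction}.
\end{proof}

\section{Conclusion}\label{conclusion}

We have not tried to optimise the condition $n\ge6d+7$ in Theorem \ref{main}, but some condition is needed. For $n=5$ and $k=6$ we have $d=5$, while the families
\[
\{12\},\ \{13\},\ \{14\},\ \{23\},\ \{24\},\ \{34,5,15,25,35,45,345\}
\]
are uncomplemented and pairwise incomparable and have total size $2^4-4$.

For $k>\binom{n-1}2+1$ the problem remains open. It is natural to ask whether, for each fixed $C$ and all large $n$, the best choice of $\cD$ in Proposition \ref{construction} gives $M(n,k)$ for all $3\le k\le n^C$. Theorems \ref{old} and \ref{main} confirm this for $k\le n^2/72$.

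We finish with an example showing that the loss in Theorem \ref{nondeg} is at most quadratic in $k$. Let $k\ge3$ and $n\ge\binom k2+2$. Fix distinct $a,b\in[n]$, put $Q=[n]\setminus\{a,b\}$, and choose distinct $x_{ij}\in Q$ for $1\le i<j\le k$. For each $i<j$, put $\{a,b,x_{ij}\}$ in $\cA_i$ and put its complement $Q-x_{ij}$ in $\cA_j$. Then, for every $S\subseteq Q$ other than $\emptyset$, $Q$ and the sets $\{x_{ij}\}$ and $Q-x_{ij}$, put $S+a$ in $\cA_1$ and $S+b$ in $\cA_2$. These families are uncomplemented, pairwise incomparable and non-degenerate, and
\[
\sum_{i=1}^k|\cA_i|=2^{n-1}-k(k-1)-4.
\]
We expect the true loss to be of order $k^2$, but have not proved this.

\end{document}
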